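\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Cutoff functions and the order of vanishing of Stickelberger elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dasgupta--Spiess and Hirose that a Stickelberger element over a totally real field lies in a product of augmentation ideals of decomposition groups. We write a signed fundamental domain for the $S$-units as a discrete Jacobian of cutoff functions attached to the places in $S$. A summation by parts then replaces each cutoff by a function with values in the corresponding ideal. The proof uses no Shintani or Eisenstein cocycle and no group homology.
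\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper, we prove the order of vanishing part of Gross's conjecture \cite{Gross} by expressing partial zeta values as Abel sums all of whose coefficients lie in the predicted ideal.

\subsection{The order of vanishing theorem}

Let $K$ be a finite abelian extension of a totally real field $F$ of degree $n$, and put $G=\mathrm{Gal}(K/F)$. Let $S$ be a finite set of places of $F$ containing the ramified places and the set $S_\infty$ of real places. Let $T$ be a finite set of primes outside $S$. Writing $\sigma$ for the Artin symbol, put
\[
\Theta_{K,S,T}(s)=\prod_{\q\in T}(1-\sigma_\q^{-1}N\q^{1-s})\prod_{\mathfrak p\notin S}(1-\sigma_{\mathfrak p}^{-1}N\mathfrak p^{-s})^{-1}\qquad(\Re s>1).
\]
The Stickelberger element $\Theta_{K,S,T}$ is the value of its continuation at $s=0$. For a place $v$ with decomposition group $G_v$, put $I_v=\ker(\Z[G]\to\Z[G/G_v])$. We make the usual assumption on $T$:
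\begin{equation}\label{eq:T}
\text{no root of unity $\zeta\ne1$ in $K$ is $\equiv1$ modulo all primes above $T$.}
\end{equation}
We prove the following theorem (see Theorems \ref{thm:real} and \ref{thm:finite}).

\begin{thm}[Dasgupta--Spiess, Hirose]\label{thm:main}
Assume \eqref{eq:T}. For every proper subset $V$ of $S$, we have
\[
\Theta_{K,S,T}\in\prod_{v\in V}I_v.
\]
\end{thm}

The main theorem of Hirose's paper \cite[Theorem 0.6]{H1}, first obtained by Dasgupta and Spiess \cite{DS}, is this inclusion under a condition called (C1). That condition requires $V\not\supset S_\infty$, and its requirements on $T$ imply \eqref{eq:T} (see Corollary \ref{cor:C1}). Our proof of that theorem is complete at the end of Section \ref{sec:real}. Section \ref{sec:finite} is a supplement treating $V\supset S_\infty$. The general statement is contained in Hirose's later work \cite[Theorem 2]{H2}, so only the proof is new here. We do not consider the leading terms studied in those papers.

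\subsection{The method and earlier work}

Dasgupta and Spiess construct an integral Eisenstein cocycle and pair it with homology classes of $F^\times$. Hirose constructs a Shintani datum from the cocycle relation of \cite{CDG}, the signed fundamental domains of \cite{DF} and a vanishing theorem for homology, and then compares two double complexes.

We use none of these constructions. Write $S=\{v_0,\dots,v_r\}$ with $v_0$ real. For $x\in F^\times$, we take $x_{v_j}/x_{v_0}$ as the coordinate at a real place $v_j\neq v_0$, and $x_{v_j}$ as the coordinate at a finite place. Real and finite places can then be treated alike. Let $h_j$ be a function equal to $1$ where the $j$-th coordinate is small and to $0$ where it is large, and let $\chi_j$ be the local reciprocity map. The proof has three steps.
\begin{enumerate}
\item A discrete Jacobian $[h_1,\dots,h_r]$ is a signed fundamental domain for the $S$-units that are positive at $v_0$.
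\item For locally polyhedral $h_j$, a partial zeta value is an Abel sum over this domain. The smoothing prime is chosen after the cones, so the cones need not satisfy any congruence condition.
\item The Abel sum does not change when $h_j$ is replaced by $(1-\chi_j^{-1})h_j$, which takes values in $I_{v_j}$.
\end{enumerate}
Steps (1) and (3) come from the same summation by parts (Lemma \ref{lem:parts}). Sections \ref{sec:bracket} and \ref{sec:real} assume only standard algebraic number theory and the triangulation of rational polyhedral cones. The integrality of $\Theta_{K,S,T}$ is obtained along the way.

Several ideas are borrowed. The bracket is an explicit cup product of coboundaries. At the finite places, step (3) is a cochain version of the argument of Spiess \cite{Spiess} and Dasgupta--Spiess \cite[Section 3]{DS}, who use the coboundaries of $\one_{\mathcal O_v}$ and of its product with a homomorphism. Our main observation is that the same device, applied to the ratios $x_{v_j}/x_{v_0}$, can take the place of the Shintani cocycle. The evaluation in step (2) is the method of Shintani \cite{Shintani} and Cassou-Nogu\`es \cite{CN}. The passage from one smoothing prime to general $T$ rests on \cite[Chapter IV, Lemme 1.1]{Tate} and is also used in \cite{H2}. Sums over the orderings of a basis of units occur in the Colmez cones of \cite{DF}, and Colmez \cite{Colmez} obtains divisibility by powers of $2$ from units that are not totally positive.

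\section*{Notation}

We number $S=\{v_0,\dots,v_r\}$ so that $v_0,\dots,v_{n-1}$ are real, and put $R=\Z[G]$ and $I_j=I_{v_j}$. Absolute values are normalized. For $x\in F$, we write $x_j$ for its image in $F_{v_j}$ and put $x_{\rm f}=(x_n,\dots,x_r)$. We regard $F$ as a subset of $\RR^n$ by $x\mapsto(x_0,\dots,x_{n-1})$. Let $\mathcal O_S$ be the ring of $S$-integers, and put
\[
X=\{x\in F\mid x_0>0\},\quad E=\mathcal O_S^\times\cap X,\quad
Y=\prod_{j=1}^rF_{v_j},\quad Y^\times=\prod_{j=1}^rF_{v_j}^\times .
\]
Define a homomorphism $t:X\to Y^\times$ by
\[
t(x)=(x_1/x_0,\dots,x_{n-1}/x_0,\,x_n,\dots,x_r).
\]
The group $E$ acts on $Y$ through $t$, and on functions by $(\gamma f)(y)=f(\gamma y)$. For an $E$-module $M$, we put $I_EM=\sum_{\gamma\in E}(\gamma-1)M$.

For $y\in Y^\times$, let $\chi_j(y)\in G_{v_j}$ be the image of $y_j$ under the local reciprocity map, and put $\chi=\chi_1\cdots\chi_r$. Artin reciprocity gives
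\begin{equation}\label{eq:artin}
\chi(t(x))=\sigma_{x\mathcal O_S}^{-1}\qquad(x\in X).
\end{equation}
In particular, $\chi$ is $E$-invariant.

For $\gamma\in E$, put $L_j(\gamma)=-\log|t(\gamma)_j|$. By Dirichlet's unit theorem, $L=(L_1,\dots,L_r)$ maps $E$ isomorphically onto a full lattice in $\RR^r$. Indeed, $L$ is the usual logarithmic embedding followed by
\[
(l_0,\dots,l_r)\mapsto(l_0-l_1,\dots,l_0-l_{n-1},-l_n,\dots,-l_r),
\]
which is injective on the hyperplane $\sum l_j=0$. We fix a basis $\epsilon_1,\dots,\epsilon_r$ of $E$ with $\det(L_j(\epsilon_i))>0$. Empty products have their usual meaning.

\section{The bracket $[f_1,\dots,f_r]$ and signed fundamental domains}\label{sec:bracket}

\subsection{Definition of the bracket}

Let $\mathcal A$ be a commutative ring on which $E$ acts by automorphisms.

\begin{defn}
For $f_1,\dots,f_r\in\mathcal A$, put
\[
[f_1,\dots,f_r]=\sum_{\pi\in\mathfrak S_r}\mathrm{sgn}(\pi)\prod_{j=1}^r\Bigl(\epsilon_{\pi(1)}\cdots\epsilon_{\pi(j-1)}(\epsilon_{\pi(j)}-1)f_j\Bigr).
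\]
\end{defn}

\begin{lem}\label{lem:parts}
Let $M_1,\dots,M_r$ be $E$-stable additive subgroups of $\mathcal A$, and let $M$ be the additive span of the products $m_1\cdots m_r$ with $m_j\in M_j$. Suppose that
\[
(\gamma-1)f_j\in M_j\quad\text{and}\quad f_j-f_j'\in M_j
\]
for all $j$ and all $\gamma\in E$. Then $[f_1,\dots,f_r]$ and $[f_1',\dots,f_r']$ lie in $M$ and are congruent modulo $I_EM$.
\end{lem}

\begin{proof}
We also have $(\gamma-1)f_j'\in M_j$, so both brackets lie in $M$. By multilinearity, it remains to show that $[f_1,\dots,f_r]\in I_EM$ whenever some $f_k$ itself lies in $M_k$.

Give $\mathcal A\otimes\bigwedge(\Z\xi_1\oplus\dots\oplus\Z\xi_r)$ the associative product determined by $\xi_if=(\epsilon_if)\xi_i$. Put $\xi=\sum_i\xi_i$ and
\[
df=\xi f-f\xi=\sum_i(\epsilon_if-f)\xi_i .
\]
Then $df_1\cdots df_r=[f_1,\dots,f_r]\,\xi_1\cdots\xi_r$. Since $\xi^2=0$, we have $\xi\,df=-df\,\xi$. Write
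\[
\omega=df_1\cdots df_{k-1}\cdot f_k\cdot df_{k+1}\cdots df_r=\sum_ig_i\,\xi_1\cdots\widehat{\xi_i}\cdots\xi_r ,
\]
where $g_i\in M$. The lemma follows from
\[
(-1)^{k-1}df_1\cdots df_r=\xi\omega-(-1)^{r-1}\omega\xi=\sum_i(-1)^{i-1}(\epsilon_ig_i-g_i)\,\xi_1\cdots\xi_r.\qedhere
\]
\end{proof}

\subsection{Proof that $[h_1,\dots,h_r]$ is a signed fundamental domain}

\begin{defn}
A \emph{cutoff at $v_j$} is a function $h_j:Y^\times\to\{0,1\}$ which equals $1$ where $|y_j|\le1$ and $0$ where $|y_j|\ge2$.
\end{defn}

For $\gamma\in E$, the function $(\gamma-1)h_j$ vanishes where $|y_j|$ is sufficiently small or sufficiently large. Hence a bracket $[h_1,\dots,h_r]$ of cutoffs vanishes outside a compact subset of $Y^\times$.

\begin{prop}\label{prop:domain}
For any cutoffs $h_1,\dots,h_r$ and any $y\in Y^\times$, we have
\[
\sum_{\gamma\in E}[h_1,\dots,h_r](\gamma y)=1 .
\]
\end{prop}

\begin{proof}
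Let $E$ act on $\RR^r$ by translation through $L$, and let $H_j$ be the characteristic function of $\{a\in\RR^r\mid a_j\ge0\}$. Fix $a\in\RR^r$. We apply Lemma \ref{lem:parts} in $\mathcal A=\mathrm{Map}(E,\Z)$ to $f_j(\gamma)=h_j(\gamma y)$ and $f'_j(\gamma)=H_j(a+L(\gamma))$, taking for $M_j$ the functions on whose support $L_j$ is bounded. Elements of $M$ have finite support, and summation over $E$ kills $I_EM$. Thus
\[
\sum_{\gamma\in E}[h_1,\dots,h_r](\gamma y)=\sum_{\gamma\in E}[H_1,\dots,H_r](a+L(\gamma)).
\]
Now average over $a\in\RR^r/L(E)$. The right side has average $1$, because
\[
\int_{\RR^r}[H_1,\dots,H_r](a)\,da=\sum_\pi\mathrm{sgn}(\pi)\prod_jL_j(\epsilon_{\pi(j)})=\mathrm{vol}(\RR^r/L(E)).
\]
Here we used that the $j$-th factor of the term indexed by $\pi$ depends only on $a_j$ and has integral $L_j(\epsilon_{\pi(j)})$.
\end{proof}

\section{The order of vanishing for $V\not\supset S_\infty$}\label{sec:real}

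Fix a fractional ideal $\cc$ of $\mathcal O_S$. We let $\q$ denote a prime outside $S$ and prime to $\cc$ whose norm is a prime number $\ell$. ``Almost all $\q$'' means all but finitely many such primes. For $x\in\cc$, put $w_\q(x)=1-\ell$ if $x\equiv0\pmod\q$ and $w_\q(x)=1$ otherwise. Put $\|x\|=\prod_{v\in S}|x|_v$ and
\[
Z_{\cc,\q}(s)=\sum_{x\in(\cc\cap X)/E}w_\q(x)\chi(t(x))\|x\|^{-s}\qquad(\Re s>1).
\]
The map $x\mapsto x\cc^{-1}$ is a bijection from $(\cc\cap X)/E$ to the set of integral ideals of $\mathcal O_S$ in the class of $\cc^{-1}$. Hence \eqref{eq:artin} gives
\begin{equation}\label{eq:classes}
\Theta_{K,S,\{\q\}}(s)=\sum_{\cc}\sigma_\cc\,N\cc^{\,s}\,Z_{\cc,\q}(s)
\end{equation}
for almost all $\q$, where $\cc$ runs over fixed representatives of the class group of $\mathcal O_S$.

\subsection{Definition of test functions}

By a \emph{cone} we mean the interior in $\RR^n$ of a set $\RR_{\ge0}b_1+\dots+\RR_{\ge0}b_m$ with all $b_i\in X$. For a cone $C$ and a compact open set $U\subset\prod_{j\ge n}F_{v_j}$, we call
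\[
B(C,U)=\{z\in\RR^{n-1}\mid(1,z)\in C\}\times U\subset Y
\]
a \emph{cell}. For $x\in X$, we have $t(x)\in B(C,U)$ if and only if $x\in C$ and $x_{\rm f}\in U$. The family of cells is stable under $E$ and under pairwise intersection. It is a base for the topology of $Y$, since $F$ is dense in $\RR^n$.

\begin{defn}
A \emph{test function} is a finite $R$-linear combination of characteristic functions of cells, regarded as a function on $Y^\times$. A function $f:Y^\times\to R$ is \emph{tame} if every point of $Y$ has a neighbourhood $W$ such that $f$ agrees with a test function on $W\cap Y^\times$.
\end{defn}

Tame functions form an $E$-stable $R$-algebra. We write $\mathcal T$ for the module of test functions.

\begin{lem}\label{lem:tame}
A tame function which vanishes outside a compact subset of $Y$ is a test function. For each $j$, there is a tame cutoff at $v_j$.
\end{lem}

\begin{proof}
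Cover the compact set by finitely many cells $B_i$, on each of which the function agrees with a test function $f_i$. The function then equals $\sum_if_i\one_{B_i}\prod_{k<i}(1-\one_{B_k})\in\mathcal T$.

Since $Y$ is locally compact and $\sigma$-compact and the cells form a base, the closed set $\{|y_j|\le1\}$ is covered by a locally finite family of cells contained in $\{|y_j|<2\}$. The characteristic function of their union is a tame cutoff.
\end{proof}

\begin{lem}\label{lem:decomp}
For $f\in\mathcal T$, the set $\{x\in\cc\cap X\mid f(t(x))\ne0\}$ is a finite disjoint union of sets
\[
A=a+\Z_{\ge0}b_1+\dots+\Z_{\ge0}b_k
\]
on each of which $f\circ t$ is constant. Here $a,b_i\in\cc\cap X$, and the $b_i$ are linearly independent.
\end{lem}

\begin{proof}
Consider the finitely many cells $B(C,U)$ occurring in $f$. There are lattices $\Lambda'\subset\Lambda\subset\cc$ of rank $n$ such that each set $\{x\in\cc\mid x_{\rm f}\in U\}$ is a union of cosets of $\Lambda'$ in $\Lambda$. By a common rational triangulation, we partition the union of the cones $C$ into finitely many simplicial pieces $\sum_i\RR_{>0}b_i$, each contained in or disjoint from each $C$. We may scale the generators $b_i\in X$ into $\Lambda'$. The points of $\Lambda$ in such a piece form the disjoint union of the sets $a+\sum_i\Z_{\ge0}b_i$ with $a\in\Lambda\cap\sum_i(0,1]b_i$, and $f\circ t$ is constant on each of them. Discard those on which it is zero.
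\end{proof}

\subsection{Definition of $\mu_\q$}

\begin{defn}
The \emph{Abel sum} of $f\in\mathcal T$ is
\[
\mu_\q(f)=\lim_{\tau\to0+}\sum_{x\in\cc\cap X}w_\q(x)f(t(x))e^{-\tau x_0}.
\]
\end{defn}

\begin{prop}\label{prop:abel}
Let $f\in\mathcal T$. For almost all $\q$, the limit $\mu_\q(f)$ exists and has the following properties.
\begin{enumerate}
\item $\mu_\q(\gamma f)=\mu_\q(f)$ for all $\gamma\in E$.
\item If $f$ takes values in an ideal $D$ of $R$, then $\mu_\q(f)\in D[1/\ell]$.
\item If $f$ vanishes outside a compact subset of $Y^\times$, then
\[
\sum_{x\in\cc\cap X}w_\q(x)f(t(x))\|x\|^{-s}
\]
converges absolutely for $\Re s>1$, extends holomorphically to $\Re s>-1$, and equals $\mu_\q(f)$ at $s=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the sets $A$ of Lemma \ref{lem:decomp}, and exclude the primes $\q$ dividing some $b_i$. We have $w_\q=-\sum_\psi\psi$, where $\psi$ runs over the nontrivial additive characters of the residue field $\Z/\ell\Z$ of $\q$. These characters are injective, so $\psi(b_i)\ne1$. Summing geometric series, we find
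\begin{equation}\label{eq:g}
g_A(z):=\sum_{x\in A}w_\q(x)e^{-\langle x,z\rangle}
=-\sum_\psi\frac{\psi(a)e^{-\langle a,z\rangle}}{\prod_i\bigl(1-\psi(b_i)e^{-\langle b_i,z\rangle}\bigr)}
\end{equation}
for those $z\in\RR^n$ with all $\langle b_i,z\rangle>0$. The right side is holomorphic at $z=0$. Taking $z=(\tau,0,\dots,0)$, we see that the limit exists and that
\[
\mu_\q(f)=\sum_Af(t(a))\,g_A(0).
\]
The number $g_A(0)$ is Galois invariant, and each $1-\psi(b_i)$ divides $\ell$. Hence $g_A(0)\in\Z[1/\ell]$, which proves (2). For (1), substitute $x\mapsto\gamma^{-1}x$. This preserves $\cc\cap X$ and $w_\q$, and only rescales $\tau$.

In (3), the product of $f$ with a locally constant function on $Y^\times$ is again a test function by Lemma \ref{lem:tame}. Splitting $f$ into finitely many such products, we may assume that the signs of the real coordinates and the absolute values of the other coordinates are constant where $f\neq0$. On each $A$, the quantity $\|x\|$ is then a constant multiple of $|x_0\cdots x_{n-1}|$, and $A$ lies in one open orthant $O\subset\RR^n$. The $b_i$ lie in the closure of $O$. They lie in $O$ itself, because a nonzero element of $F$ has no zero coordinate. So for $\Re s>1$ we have, with absolute convergence,
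\[
\sum_{x\in A}w_\q(x)|x_0\cdots x_{n-1}|^{-s}=\frac1{\Gamma(s)^n}\int_{\RR_{>0}^n}g(z)(z_0\cdots z_{n-1})^{s-1}dz,
\]
where $g$ is $g_A$ composed with the change of signs $\RR_{>0}^n\to O$. By \eqref{eq:g}, the function $g$ is smooth on $\RR_{\ge0}^n$ and decays exponentially with all its derivatives. One integration by parts in each variable turns the right side into
\[
\frac{(-1)^n}{\Gamma(s+1)^n}\int_{\RR_{>0}^n}(\partial_0\cdots\partial_{n-1}g)(z)\,(z_0\cdots z_{n-1})^{s}dz .
\]
This is holomorphic for $\Re s>-1$, and its value at $s=0$ is $g(0)=g_A(0)$.
\end{proof}

\subsection{Proof that $Z_{\cc,\q}(0)$ lies in the product of ideals}

\begin{prop}\label{prop:key}
Let $h_1,\dots,h_r$ be tame cutoffs, and put $u_j=(1-\chi_j^{-1})h_j$. For almost all $\q$, we have
\[
Z_{\cc,\q}(0)=\mu_\q\bigl(\chi\cdot[h_1,\dots,h_r]\bigr)=\mu_\q\bigl(\chi\cdot[u_1,\dots,u_r]\bigr)\in(I_1\cdots I_r)[1/\ell].
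\]
\end{prop}

\begin{proof}
In $\mathcal A=\mathrm{Map}(Y^\times,R)$, put
\[
M_j=\{f\mid\chi_jf\text{ is tame, and $|y_j|$ is bounded where $f(y)\ne0$}\}.
\]
This group is $E$-stable because $\chi_j$ is a homomorphism. It contains $h_j-u_j=\chi_j^{-1}h_j$. It also contains $(\gamma-1)h_j$, because this function is tame and vanishes where $|y_j|$ is small or large, while $\chi_j$ is locally constant away from $y_j=0$.

By Lemma \ref{lem:tame}, we have $\chi M\subset\mathcal T$. As $\chi$ is $E$-invariant, Lemma \ref{lem:parts} shows that $\chi\cdot[h_1,\dots,h_r]$ and $\chi\cdot[u_1,\dots,u_r]$ are test functions which are congruent modulo $I_E\mathcal T$. Proposition \ref{prop:abel}(1) now gives the second equality.

For the first equality, apply Proposition \ref{prop:abel}(3) to $f=\chi\cdot[h_1,\dots,h_r]$. When its terms are grouped by $E$-orbits, the Dirichlet series there becomes $Z_{\cc,\q}(s)$, by Proposition \ref{prop:domain}.

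Finally, $u_j$ takes values in $I_j$, so $[u_1,\dots,u_r]$ takes values in $I_1\cdots I_r$. The inclusion follows from Proposition \ref{prop:abel}(2).
\end{proof}

\subsection{Proof that $\Theta_{K,S,T}$ lies in the product of ideals}

\begin{lem}\label{lem:T}
Let $D$ be an ideal of $R$ such that $\Theta_{K,S,\{\q\}}\in D[1/\ell]$ for almost all $\q$. If $T$ satisfies \eqref{eq:T}, then $\Theta_{K,S,T}\in D$.
\end{lem}

\begin{proof}
For a prime $\mathfrak p\notin S$, put $\delta_{\mathfrak p}=1-N\mathfrak p\,\sigma_{\mathfrak p}^{-1}$. Put $\delta_T=\prod_{\mathfrak p\in T}\delta_{\mathfrak p}$, so that $\Theta_{K,S,T}=\delta_T\Theta_{K,S,\emptyset}$. Let $W_K$ be the group of roots of unity in $K$. If a prime $p$ divides $\#W_K$, then \eqref{eq:T} provides $\mathfrak p\in T$ not above $p$, and $\delta_{\mathfrak p}$ kills the $p$-part of $W_K$. Thus $\delta_T$ kills $W_K$.

Now fix any prime number $p$. Let $\mathcal Q$ be the set of $\q$ which satisfy the hypothesis and do not divide $p\cdot\#W_K$. It has density one. The ideal $\mathfrak A$ generated by the $\delta_\q$ with $\q\in\mathcal Q$ kills $W_K$, and $\mathfrak A\,\Theta_{K,S,\emptyset}\subset D\otimes\Z_{(p)}$.

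We have $\sigma_\q\equiv N\q\pmod{\mathfrak A}$ for $\q\in\mathcal Q$, and these $\sigma_\q$ exhaust $G$ by Chebotarev's theorem. Hence $R/\mathfrak A=\Z/m\Z$ for some $m\geq0$. Every $\q\in\mathcal Q$ which splits completely in $K$ satisfies $N\q\equiv1\pmod m$. So $m>0$, and Chebotarev's theorem shows that $K$ contains the $m$-th roots of unity. An integer congruent to $\delta_T$ modulo $\mathfrak A$ kills $W_K$, and is therefore divisible by $m$. Thus $\delta_T\in\mathfrak A$, and $\Theta_{K,S,T}\in D\otimes\Z_{(p)}$. Since $p$ was arbitrary, $\Theta_{K,S,T}\in D$.
\end{proof}

\begin{thm}\label{thm:real}
Theorem \ref{thm:main} holds if $V\not\supset S_\infty$.
\end{thm}

\begin{proof}
Number $S$ so that $v_0\notin V$. By \eqref{eq:classes} and Proposition \ref{prop:key}, Lemma \ref{lem:T} applies to $D=I_1\cdots I_r\subset\prod_{v\in V}I_v$.
\end{proof}

\begin{cor}\label{cor:C1}
Suppose that $V\not\supset S_\infty$, and that $T$ contains either two primes of different residue characteristics or one prime of residue characteristic at least $n+2$. Then $\Theta_{K,S,T}\in\prod_{v\in V}I_v$. In particular, this holds under condition \textup{(C1)} of \cite{H1}, which implies these hypotheses.
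\end{cor}

\begin{proof}
If \eqref{eq:T} fails, it fails for a root of unity of some prime order $p$. All primes of $T$ then lie above $p$. They are unramified in $K/F$, so their ramification indices over $\Q$ are divisible by $p-1$, and $p\le n+1$. This contradicts the assumption on $T$.
\end{proof}

\section{The order of vanishing for $V\supset S_\infty$}\label{sec:finite}

In this section $v_r$ is a finite place, lying above a prime number $p$. We exchange the factor $I_r$ for $I_0$ by means of the involution $\iota$ of $Y$ which fixes the real coordinates and negates the others. Put $Y'=\{y\in Y\mid y_r\ne0\}$. We keep $\cc$ fixed.

\subsection{Definition of clean cells}

\begin{defn}
A cell $B(C,U)\subset Y'$ is \emph{clean} if no $x\in\cc$ with $x_{\rm f}\in U\cup(-U)$ lies on the boundary of $C$. A \emph{clean test function} is a finite $R$-linear combination of characteristic functions of clean cells.
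\end{defn}

The family of clean cells is stable under $E$, under $\iota$ and under pairwise intersection.

\begin{lem}\label{lem:base}
Clean cells form a base for the topology of $Y'$.
\end{lem}

\begin{proof}
Let $y\in Y'$. Choose $\alpha\in F_{v_r}$ with $\mathrm{Tr}_{F_{v_r}/\Q_p}(\alpha y_r)=1$. Let $U$ be a compact open neighbourhood of $(y_n,\dots,y_r)$, so small that $\mathrm{Tr}_{F_{v_r}/\Q_p}(\alpha y'_r)\in1+p\Z_p$ for all $y'\in U$. Let $\lambda_1,\dots,\lambda_n$ be real linear forms such that the inequalities $\lambda_i>0$ cut out the cone over a small simplex around $(1,y_1,\dots,y_{n-1})$ in the hyperplane $x_0=1$.

By weak approximation, choose $a_i\in F$ such that $x\mapsto\mathrm{Tr}_{F/\Q}(a_ix)$ is close to $\lambda_i$, and $a_i$ is close to $\alpha$ at $v_r$ and to $0$ at the other places above $p$. The set $\{x\in\cc\mid x_{\rm f}\in U\}$ is bounded in $F\otimes\Q_p$. So $\mathrm{Tr}_{F/\Q}(a_ix)\in1+p\Z_p$ on this set if the approximation is close enough. In particular these forms do not vanish on it or on its negative. The inequalities $\mathrm{Tr}_{F/\Q}(a_ix)>0$ then define a cone $C$ for which $B(C,U)$ is an arbitrarily small clean neighbourhood of $y$.
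\end{proof}

\begin{lem}\label{lem:recip}
If $f$ is a clean test function, then $\mu_\q(f\circ\iota)=(-1)^n\mu_\q(f)$ for almost all $\q$.
\end{lem}

\begin{proof}
We may assume that $f$ is the characteristic function of a nonempty clean cell $B(C,U)$. Let $\Lambda\subset\cc$ be a lattice of rank $n$ containing every $x\in\cc$ with $x_{\rm f}\in U$. The closure $\overline C$ is a pointed rational polyhedral cone of dimension $n$. For such a cone, Stanley's reciprocity theorem (\cite{Stanley}, see \cite[Theorem 4.3]{BR}) is the case $\varphi=1$ of the identity
\[
\sum_{x\in\Lambda\cap C}\varphi(-x)e^{-\langle x,z\rangle}=(-1)^n\sum_{x\in\Lambda\cap\overline C}\varphi(x)e^{\langle x,z\rangle}
\]
between the meromorphic continuations of the two sides to $z\in\mathbb C^n$. Translating $z$ by an imaginary vector gives the identity for every character $\varphi$ of $\Lambda$ of finite order, and hence for every periodic function $\varphi$.

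Take $\varphi(x)=w_\q(x)\one_U(x_{\rm f})$. Since the cell is clean, we may replace $\overline C$ by $C$. By \eqref{eq:g}, both sums are then holomorphic at $z=0$. As $w_\q$ is even, their values there are $\mu_\q(f\circ\iota)$ and $\mu_\q(f)$.
\end{proof}

\subsection{Proof that $\Theta_{K,S,T}$ lies in $I_0\cdots I_{r-1}$}

\begin{thm}\label{thm:finite}
Theorem \ref{thm:main} holds if $V\supset S_\infty$.
\end{thm}

\begin{proof}
Number $S$ so that $v_r\notin V$. In this proof, tameness is defined with $Y'$ and clean cells in place of $Y$ and cells. By Lemma \ref{lem:base}, Lemma \ref{lem:tame} holds in this setting with the same proof. By adjoining to each covering its image under $\iota$, we obtain tame cutoffs $h_1,\dots,h_r$ which are $\iota$-invariant.

Choose a locally constant odd function $\kappa:F_{v_r}^\times\to\{\pm1\}$. This is possible because some open subgroup of $F_{v_r}^\times$ omits $-1$. Put $\rho(y)=y$ if $\kappa(y_r)=1$ and $\rho(y)=\iota(y)$ otherwise, so that $\rho\circ\iota=\rho$. Put
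\[
u_j=(1-\chi_j^{-1}\circ\rho)h_j\quad(1\le j<r),\qquad u_r=h_r,\qquad\Phi=\chi\cdot[u_1,\dots,u_r].
\]
Define $M_j$ as in the proof of Proposition \ref{prop:key}, but for $M_r$ require in addition that $|y_r|^{-1}$ be bounded where $f(y)\ne0$. Then $\chi M$ consists of clean test functions, and $(\gamma-1)h_j\in M_j$ as before. We also have $h_j-u_j\in M_j$, because $\chi_j\cdot(\chi_j^{-1}\circ\rho)$ depends only on $\kappa(y_r)$. That proof therefore shows that $\Phi$ is a clean test function and that $Z_{\cc,\q}(0)=\mu_\q(\Phi)$ for almost all $\q$.

The function $\Phi$ takes values in $D'=I_1\cdots I_{r-1}$. For $0\le j<n$, let $c_j\in G$ be the complex conjugation at $v_j$, so that $I_j=(1-c_j)R$. Each of $c_1,\dots,c_{n-1}$ acts on $D'$ as $-1$. Artin reciprocity for $-1$ gives $\chi\circ\iota=c_0\cdots c_{n-1}\chi$, and every $u_j$ is $\iota$-invariant. Hence
\[
\Phi\circ\iota=(-1)^{n-1}c_0\Phi .
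\]
Let $\Psi$ be the product of $\Phi$ and the characteristic function of $\{\kappa(y_r)=1\}$. It is a clean test function with values in $D'$, and $\Phi=\Psi+(-1)^{n-1}c_0\,\Psi\circ\iota$. Lemma \ref{lem:recip} and Proposition \ref{prop:abel}(2) give
\[
Z_{\cc,\q}(0)=(1-c_0)\mu_\q(\Psi)\in(I_0I_1\cdots I_{r-1})[1/\ell]
\]
for almost all $\q$. We conclude by \eqref{eq:classes} and Lemma \ref{lem:T}.
\end{proof}

\end{document}
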